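\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hA}{\hat{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Ho}{\mathrm{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Patchworking in arbitrary codimension]{Viro's patchworking and signed A-discriminants in arbitrary codimension}
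\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which exponent vectors and coefficient signs Viro's patchworking produces every isotopy type of positive real zero set. Deng, Rojas and Telek gave sufficient conditions for $n$-variate $(n+3)$-nomials. We prove, for any number of terms, that there are at most two discriminant chambers, both reached by patchworking, if all singular zeros are non-degenerate and the proper faces have empty discriminants. From $n+4$ terms on, the condition on the faces cannot be dropped. We then give necessary and sufficient conditions, with no assumption on the faces, for patchworking to reach every chamber in two settings: a class of signed supports that includes those with one negative exponent vector or a separating simplex, and all $(n+3)$-nomials. This proves a conjecture of Deng, Rojas and Telek on bivariate $5$-nomials.

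\medskip
\emph{Keywords: exponential sum, signed support, patchworking, discriminant chamber}
\end{abstract}

\maketitle

\section{Introduction}

Viro's patchworking \cite{Viro} builds real algebraic hypersurfaces from polyhedral data. Its input is a finite set $\cA\subseteq\R^n$ of exponent vectors, a vector $\eps$ of signs, and a regular triangulation of $\cA$. Its output is the isotopy type of the positive zero set of some polynomial with \emph{signed support} $(\cA,\eps)$. If all isotopy types with this signed support arise in this way, then classifying them is a combinatorial problem.

Whether this happens is governed by discriminants. The signed $A$-discriminants of the faces of $\Conv(\cA)$ cut the coefficient space into \emph{chambers}, on which the isotopy type is constant \cite{GKZ,RR,BHT}. Patchworking describes the \emph{outer} chambers. The remaining, \emph{inner}, chambers already occur for bivariate $5$-nomials \cite{FNR,BHT}. If $\cA$ has dimension $n$ and $n+k+1$ points, then $k$ is its \emph{codimension}, and the discriminant of $\Conv(\cA)$ itself descends to the signed reduced $A$-discriminant $\Gamma\subseteq\R^k$.

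Deng, Rojas and Telek \cite{DRT} studied the case $k=2$. They showed that $\R^2\setminus\Gamma$ has at most two components if no polynomial with the given signed support has a degenerate singular zero \cite[Theorem 4.10]{DRT}. This applies if only one exponent vector is negative, or if the signs are separated by a simplex. For these two families they concluded that patchworking gives all isotopy types, provided that the proper faces have empty discriminants \cite[Corollary 4.14]{DRT}. In higher codimension, the closest result we know is due to Feliu, Ferrer and Telek \cite[Theorem C]{FFT}. For nonseparable signed supports whose negative exponent vectors are interior, they prove that scaling the negative coefficients meets the discriminant exactly once. This gives two chambers for every $k$. The singular zeros in their setting are all minima.

Our first goal is to treat singular zeros of any signature in any codimension. We prove that if all singular zeros are non-degenerate and the proper faces have empty discriminants, then $\Gamma$ is empty or the graph of a function on $\R^{k-1}$, and patchworking gives every smooth isotopy type (Theorem \ref{Thm:Main}). For a larger, combinatorially defined class, patchworking gives every smooth isotopy type if and only if the Hessian determinant at singular zeros does not change sign (Theorem \ref{Thm:Sign}). One might hope that, as for $k=2$, the bound of two components needs no condition on the faces. This is false for every $k\geq3$: there can be arbitrarily many bounded components (Theorem \ref{Thm:Counter}).

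In Section \ref{Sec:Semi} we allow arbitrary faces, for signed supports in which every signed circuit has just one negative point. This class contains the two families of \cite{DRT} and the supports of \cite[Theorem C]{FFT}. For every $k$, we show that $\R^k\setminus\Gamma$ has at most two components (Theorem \ref{Thm:SemiTwo}), and we give a combinatorial condition that is equivalent to the absence of inner chambers (Theorem \ref{Thm:SemiAll}).

In Section \ref{Sec:Two} we determine which signed supports of codimension $2$ have inner chambers. Let $r$ be the number of proper faces with non-empty discriminant, and $s$ the number of sign changes of the Hessian determinant along $\Gamma$. Apart from the degenerate cases settled in Remark \ref{Rem:Rest}, all chambers are outer if and only if $r+s\leq1$ (Theorem \ref{Thm:Two}). As a special case we prove \cite[Conjecture 5.1]{DRT}: for bivariate $5$-nomials, two cusps force a bounded chamber (Corollary \ref{Cor:Conj}). For arbitrary signed supports with $k\geq3$ we do not have such a criterion.

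As in \cite{DRT}, we pass to logarithmic coordinates and work with exponential sums on $\R^n$.

\subsection*{Notation}
The maps $\Log$, $\lvert\cdot\rvert$ and $\sign$ act coordinate-wise, and $0\log0=0$. The number of negative eigenvalues of a quadratic form $q$ is $\ind q$. Faces are non-empty, and a polytope is a face of itself. Reduced homology $\widetilde\Ho_*$ and compactly supported cohomology $\Ho^*_c$ have coefficients in $\mathbb Z/2$, and $\widetilde\Ho_{-1}(\emptyset)=\mathbb Z/2$.

\section{Preliminaries}

\subsection{Exponential sums and their chambers}

Throughout, $\cA=\{\alpha_1,\dots,\alpha_N\}$ affinely spans $\R^n$, $k=N-n-1$, and $\eps\in\{\pm1\}^N$ contains both signs. We put $I_\pm=\{i\mid\eps_i=\pm1\}$ and $N_\pm=\#I_\pm$, and write $\one_+\in\R^N$ for the indicator vector of $I_+$. The exponential sums with signed support $(\cA,\eps)$ are
\[ f_h=f_h^+-f_h^-,\qquad f_h^\pm(x)=\sum_{i\in I_\pm}e^{h_i+\alpha_i\cdot x},\qquad h\in\R^N. \]
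Their zero sets in $\R^n$ are denoted by $Z(f_h)$. A zero is \emph{singular} if the gradient vanishes there, and it is \emph{degenerate} if the Hessian is singular as well. We call $Z(f_h)$ \emph{smooth} if $f_h$ has no singular zero.

For a face $F$ of $\Conv(\cA)$, let $I_F=\{i\mid\alpha_i\in F\}$, and let $f_{h|F}$ be the sum of the terms of $f_h$ indexed by $I_F$. We set
\[ D_F=\{h\in\R^N\mid f_{h|F}\text{ has a singular zero}\},\qquad D=D_{\Conv(\cA)},\qquad \tD=\bigcup_F D_F. \]
A \emph{chamber} is a connected component of $\R^N\setminus\tD$.

\begin{prop}[{\cite[Proposition 2.10]{BHT}, see also \cite[Proposition 2.6]{DRT}}]\label{Prop:Iso}
If $h$ and $h'$ lie in the same chamber, then $Z(f_h)$ and $Z(f_{h'})$ are ambiently isotopic in $\R^n$.
\end{prop}

We call $F$ \emph{active} if $D_F\neq\emptyset$. By \cite[Theorem 3.3]{DRT}, this means that the signed support restricted to $F$ has no non-trivial separating hyperplane. The face condition of \cite[Corollary 4.14]{DRT} thus reads
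\begin{equation}\label{F}\tag{F}
\text{no proper face of $\Conv(\cA)$ is active.}
\end{equation}
It implies $\tD=D$, and it holds whenever $\cA$ is in general position.

Let $\hA$ be the matrix with columns $(1,\alpha_i)$, and let the columns of $B\in\R^{N\times k}$ be a basis of $\ker\hA$. Every $D_F$ is invariant under translation by $\im\hA^\top=\ker B^\top$. The \emph{signed reduced $A$-discriminant} \cite{RR} is $\Gamma=B^\top D$, and we identify the components of $\R^k\setminus\Gamma$ with those of $\R^N\setminus D$. The Horn--Kapranov uniformization \cite{Kap}, in the form of \cite[Proposition 2.10]{DRT}, states that
\begin{equation}\label{Eq:Horn}
\Gamma=\{B^\top\Log\lvert B\lambda\rvert \;:\; \lambda\in\R^k,\ \sign(B\lambda)=\eps\}.
\end{equation}

A vector $h\in\R^N$ is \emph{generic} if $h\cdot w\neq0$ for every non-zero $w\in\ker\hA$ of minimal support. For generic $h$ and $t\gg0$, Viro's theorem identifies $Z(f_{th})$, up to isotopy, with the signed tropical hypersurface of $h$; see \cite{Viro}, \cite[Theorem 2.2]{DRT}, and \cite[Section 4.1]{BHT} for real exponents. A hypersurface of such an isotopy type is called \emph{patchworked}. A chamber, or a component of $\R^N\setminus D$, is \emph{outer} if it contains $th$ for some generic $h$ and all $t\gg0$, and \emph{inner} otherwise. By Proposition \ref{Prop:Iso}, hypersurfaces in outer chambers are patchworked.

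Faces enter our arguments through the following standard description of the boundary of a positive toric variety.

\begin{lemma}\label{Lem:Limit}
Let $F$ be a face, and let $\ell_1,\ell_2,\dots$ be affine functions on $\R^n$ such that $(e^{\ell_j(\alpha_i)})_{i\in I_F}$ converges to some $w\neq0$. Then the support of $w$ is $I_G$ for a face $G\subseteq F$, and there is an affine function $\ell$ with $w_i=e^{\ell(\alpha_i)}$ for $i\in I_G$.
\end{lemma}

\begin{proof}
The $\ell_j$ converge on $S=\{\alpha_i\mid w_i\neq0\}$. So there are affine functions $\ell_j'$ that agree with $\ell_j$ on $S$ and converge to an affine function $\ell$. For large $j$, the function $\ell_j-\ell_j'$ vanishes on $S$ and is negative on the rest of $\cA\cap F$.
\end{proof}

\subsection{Signed circuits and critical points}

Consider the polytope
\[ P=\{u\in\ker\hA\mid \eps_iu_i\geq0\text{ for all }i,\ \one_+\cdot u=1\}, \]
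and let $P^\circ$ be the set of its points with no zero coordinate. The vertices of $P$ are the normalized minimal affine dependencies of $\cA$ whose signs agree with $\eps$. We call them \emph{signed circuits}. We also define
\[ \Phi(u)=\sum_i u_i\log\lvert u_i\rvert,\qquad H(u)=\sum_i u_i\alpha_i\alpha_i^\top . \]

Following \cite{FFT}, we rescale all coefficients of one sign at once. The resulting zero sets are the level sets of
\[ g_h=\log f_h^+-\log f_h^-, \]
because $g_h$ has the same sign as $f_h$ and $g_{h+t\one_+}=g_h+t$. The singular zeros of $f_h$ are the critical points of $g_h$ with value $0$. At such points $\Hess f_h=f_h^+\Hess g_h$. We define $u(h,x)\in\R^N$ by
\begin{equation}\label{Eq:u}
u(h,x)_i=\eps_i\,e^{h_i+\alpha_i\cdot x}/f_h^{\eps_i}(x),\qquad\text{so that}\qquad \nabla g_h(x)=\sum_i u(h,x)_i\,\alpha_i .
\end{equation}

\begin{lemma}\label{Lem:Crit}
The map $x\mapsto u(h,x)$ is a bijection from the critical points of $g_h$ to the critical points of $u\mapsto h\cdot u-\Phi(u)$ on $P^\circ$. At corresponding points,
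\[ g_h(x)=h\cdot u-\Phi(u),\qquad \Hess g_h(x)=H(u). \]
Moreover, $X=\{(h,x)\mid\nabla g_h(x)=0\}$ is empty or connected.
\end{lemma}

\begin{proof}
By \eqref{Eq:u}, $x$ is critical if and only if $u(h,x)\in P^\circ$. The normal space of $P^\circ$ is $\im\hA^\top+\R\one_+$. Hence $u\in P^\circ$ is critical if and only if
\begin{equation}\label{Eq:Lagr}
h_i=\log\lvert u_i\rvert-\alpha_i\cdot x+a_{\eps_i}\qquad(i=1,\dots,N)
\end{equation}
for some $x\in\R^n$ and $a_+,a_-\in\R$. These are unique, since $\rk\hA=n+1$ and $\one_+\cdot u=1$ shows that $\one_+\notin\im\hA^\top$. The normalization of $u$ forces $a_\pm=\log f_h^\pm(x)$, so \eqref{Eq:Lagr} says that $u=u(h,x)$. This gives the bijection.

Multiplying \eqref{Eq:Lagr} by $u_i$ and summing gives the critical value. The Hessian of $\log f_h^\pm$ is $\sum_{I_\pm}\lvert u_i\rvert\alpha_i\alpha_i^\top-p_\pm p_\pm^\top$ with $p_\pm=\sum_{I_\pm}\lvert u_i\rvert\alpha_i$, and $p_+=p_-$ at a critical point. Finally, \eqref{Eq:Lagr} exhibits $X$ as a continuous image of $P^\circ\times\R^n\times\R^2$.
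\end{proof}

Each $u\in P^\circ$ comes from a singular zero, namely $x=0$ for $h=\Log\lvert u\rvert$. So $D\neq\emptyset$ if and only if $P^\circ\neq\emptyset$. Likewise, no $f_h$ has a degenerate singular zero if and only if $\det H$ has no zero on $P^\circ$.

The first statement of the next lemma is a form of the known relation between cusps and degenerate zeros, see \cite{For} and \cite[Lemma 4.8]{DRT}.

\begin{lemma}\label{Lem:Hess}
Let $u\in\ker\hA$ have sign vector $\eps$, let $T$ be a complement of $\R u$ in $\ker\hA$, and let $q$ be the Hessian of $\Phi$ at $u$. Then $q|_T$ and $H(u)$ have the same corank. If they are non-degenerate, then $\ind q|_T+\ind H(u)=N_--1$.
\end{lemma}

\begin{proof}
The form $q(w)=\sum w_i^2/u_i$ on $\R^N$ is non-degenerate of index $N_-$. The $q$-orthogonal complement $V^\perp$ of $V=\ker\hA$ consists of the vectors $(u_i(a+v\cdot\alpha_i))_i$ with $a\in\R$, $v\in\R^n$. On such a vector $q$ takes the value $v^\top H(u)v$. Both $q|_V$ and $q|_{V^\perp}$ have radical $V\cap V^\perp$, which contains $u$. So both coranks in the statement equal $\dim(V\cap V^\perp)-1$. The second claim follows from the general identity $\ind q|_V+\ind q|_{V^\perp}+\dim(V\cap V^\perp)=\ind q$.
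\end{proof}

\subsection{A topological invariant}

To tell smooth hypersurfaces apart, we use
\[ \beta(h)=\dim\widetilde\Ho_*(\{f_h<0\})+\dim\widetilde\Ho_*(\{f_h>0\}). \]
If $Z(f_h)$ is empty, then $\beta(h)=1$. If it is smooth and non-empty, then $\beta(h)+2$ is the total Betti number of $\R^n\setminus Z(f_h)$. Thus $\beta$ depends only on the isotopy type. We can compute it from the sets
\begin{align*}
R_-(h)&=\{u\in P\mid \Phi(u)\leq h\cdot u,\ u_i\neq0\text{ for all }i\in I_-\},\\
R_+(h)&=\{u\in P\mid \Phi(u)\geq h\cdot u,\ u_i\neq0\text{ for all }i\in I_+\}.
\end{align*}
The first half of the following proof is an instance of Toland's duality for differences of convex functions \cite{Tol}, whose homotopy version appears in \cite{Zhang}. For $N_-=1$, the formula for $\{f_h<0\}$ is the relative entropy certificate of \cite{CS}.

\begin{prop}\label{Prop:Dual}
For all $h$ and $j$, we have $\widetilde\Ho_j(\{\pm f_h>0\})\cong\Ho_c^{N_\pm-2-j}(R_\pm(h))$.
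\end{prop}

\begin{proof}
By the symmetry $\eps\mapsto-\eps$, it suffices to treat $\{f_h<0\}$. Let $\Delta_\pm\subseteq\R^{I_\pm}$ be the probability simplices and $\Delta^\circ=\relint\Delta_-$. For $a\in\Delta_\pm$, put $\bar a=\sum a_i\alpha_i$ and $E_\pm(a)=\sum a_i(\log a_i-h_i)$. The functions $E_\pm$ are convex, and
\[ \log f_h^\pm(x)=\max_{a\in\Delta_\pm}\big(\bar a\cdot x-E_\pm(a)\big), \]
with the maximum attained in the relative interior. Consider the open set
\[ W=\{(x,b)\in\R^n\times\Delta^\circ\mid\log f_h^+(x)<\bar b\cdot x-E_-(b)\}. \]
Both projections of $W$ have convex fibers. Each is a homotopy equivalence onto its image: a partition of unity gives a section, onto which the fibers contract linearly. The first image is $\{f_h<0\}$. Write the second as $\Delta^\circ\setminus Y$. By Fenchel duality,
\[ \sup_x\big(\bar b\cdot x-\log f_h^+(x)\big)=\min\{E_+(a)\mid a\in\Delta_+,\ \bar a=\bar b\}, \]
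where $\min\emptyset=\infty$. So $b\in Y$ if and only if there is $a\in\Delta_+$ with $\bar a=\bar b$ and $E_+(a)\leq E_-(b)$, that is, with $(a,-b)\in R_-(h)$.

The resulting surjection $R_-(h)\to Y$ is proper and has convex fibers. By the Vietoris--Begle theorem it induces an isomorphism on $\Ho_c^*$. Alexander duality for the closed subset $Y$ of $\Delta^\circ\cong\R^{N_--1}$ gives $\widetilde\Ho_j(\Delta^\circ\setminus Y)\cong\Ho_c^{N_--2-j}(Y)$. See \cite{Bredon} for these two theorems.
\end{proof}

\section{A-discriminants with two outer chambers}

In this section $k$ is arbitrary. We first show that non-degeneracy and \eqref{F} leave room for only two chambers. We then weaken non-degeneracy to a condition that is also necessary, and show that \eqref{F} cannot be omitted.

\subsection{Non-degenerate singular zeros}

The convex sets
\[ O_\pm=\{h\in\R^N\mid\pm(h\cdot u-\Phi(u))>0\text{ for all }u\in P\} \]
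avoid $D$ by Lemma \ref{Lem:Crit}. Since $\Phi$ is bounded on $P$, the set $O_\pm$ contains $h\pm t\one_+$ for any $h$ and $t\gg0$. It also contains $th$ for $h$ close to $\pm\one_+$ and $t\gg0$. So each $O_\pm$ lies in an outer component of $\R^N\setminus D$.

\begin{prop}\label{Prop:OneValue}
If every $g_h$ has at most one critical value, then $\R^k\setminus\Gamma$ has at most two components, and they are outer. If $D$ is closed, it is enough to assume this for a dense set of $h$.
\end{prop}

\begin{proof}
Suppose that $h\notin D$ and that $g_h$ has at most one critical value. The line $h+\R\one_+$ meets $D$ at most once. So one of its two rays starting at $h$ joins $h$ to $O_+$ or $O_-$ outside $D$. If $D$ is closed, then each component of its complement is open and meets any dense set.
\end{proof}

\begin{lemma}\label{Lem:Proper}
Assume \eqref{F}. If the sequence $(h^j)$ is bounded and $\nabla g_{h^j}(x^j)\to0$, then $(x^j)$ is bounded. In particular, $D$ is closed.
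\end{lemma}

\begin{proof}
Otherwise we may assume that $\lVert x^j\rVert\to\infty$, that $h^j$ converges, and that $u^j=u(h^j,x^j)$ converges to some $u$. By \eqref{Eq:u}, we have $u\in P$ and
\[ \sum_{i}u_i\log\lvert u_i^j\rvert=h^j\cdot u-g_{h^j}(x^j). \]
The left side tends to $\Phi(u)$, so $g_{h^j}(x^j)$ converges. Put $\ell_j(\alpha)=\alpha\cdot x^j-\log f^+_{h^j}(x^j)$. Then $e^{\ell_j(\alpha_i)}$ converges to a positive multiple of $\lvert u_i\rvert$ for every $i$. By Lemma \ref{Lem:Limit}, the support of $u$ is $I_G$ for a face $G$. This face is active, because $\sum u_ie^{\alpha_i\cdot x}$ has a singular zero at $0$. Hence $G=\Conv(\cA)$. So $\ell_j$ converges on $\cA$, and $x^j$ converges, a contradiction.
\end{proof}

The next proof follows the covering argument behind Hadamard's global inverse function theorem.

\begin{thm}\label{Thm:Main}
Let $(\cA,\eps)$ be a signed support of any codimension that satisfies \eqref{F}. Suppose that no $f_h$ has a degenerate singular zero.
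\begin{itemize}
\item[(i)] If $\Gamma\neq\emptyset$, then every $g_h$ has exactly one critical point, and in suitable linear coordinates $\Gamma$ is the graph of an analytic function $\R^{k-1}\to\R$.
\item[(ii)] There are at most two chambers, and they are outer.
\item[(iii)] Every smooth $Z(f_h)$ is patchworked.
\end{itemize}
\end{thm}

\begin{proof}
If $\Gamma=\emptyset$, then $\R^N$ is the only chamber. Let $\Gamma\neq\emptyset$, and consider $\pi\colon X\to\R^N$, $(h,x)\mapsto h$. By Lemma \ref{Lem:Crit}, all critical points of all $g_h$ are non-degenerate. So $\pi$ is a local analytic diffeomorphism by the implicit function theorem. It is proper by Lemma \ref{Lem:Proper}, hence a covering. As $X$ is non-empty and connected and $\R^N$ is simply connected, $\pi$ is bijective.

The critical value $\tau(h)$ of $g_h$ is therefore an analytic function of $h$. It is invariant under $\im\hA^\top$, it satisfies $\tau(h+t\one_+)=\tau(h)+t$, and its zero set is $D$. So $\Gamma$ is a graph in the direction $B^\top\one_+$. Parts (ii) and (iii) follow from Propositions \ref{Prop:OneValue} and \ref{Prop:Iso}.
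\end{proof}

\begin{ex}
The theorem applies for all signatures, in all dimensions and codimensions. Start with $n+2$ points in general position in $\R^n$, signed by their affine dependency $u^*$. By Lemma \ref{Lem:Hess}, $H(u^*)$ is non-degenerate of index $N_--1$. Now replace each point by a cluster of any number of points of the same sign, keeping general position. Then \eqref{F} holds. As the clusters shrink, the sums of the coordinates of $u\in P$ over the clusters tend to $u^*$, uniformly in $u$. So $H(u)$ tends to $H(u^*)$, and for small clusters it is non-degenerate on all of $P$.
\end{ex}

\begin{remark}
Proposition \ref{Prop:OneValue} also extends \cite[Theorem 4.11(ii)]{DRT}, on planar supports with two pairs of strict enclosing lines, from five points to any number. The proof given there provides a basis $v,w$ of $\R^2$ such that each critical point $x$ of $g_h$ maximizes $g_h$ on $x+\R v$ and minimizes it on $x+\R w$. If $x'$ is another critical point and $y\in(x+\R v)\cap(x'+\R w)$, then $g_h(x)\geq g_h(y)\geq g_h(x')$. By symmetry the two critical values agree.
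\end{remark}

\subsection{Sign changes of the Hessian determinant}

Let $g$ be a Morse function on $\R^n$ whose gradient is bounded away from zero outside a compact set. Then $g$ satisfies the Palais--Smale condition and has a finite Morse complex $(C,\partial)$ over $\mathbb Z/2$, see \cite{AM}. It is generated by the critical points and graded by the index, and $\partial p$ involves only critical points with smaller value than $p$. For a regular value $t$, let $C_t$ be the subcomplex generated by the critical points below $t$. Then $\Ho_*(C/C_t)\cong\Ho_*(\R^n,\{g<t\})$. The Morse complex of $-g$ is dual to $C$.

Under \eqref{F}, Lemma \ref{Lem:Proper} lets us apply this to every $g_h$ that is a Morse function. We obtain
\begin{equation}\label{Eq:Morse}
\beta(h-t\one_+)=\dim\Ho_*(C/C_t)+\dim\Ho_*(C_t)=\dim\Ho_*(C)+2\rk\delta_t,
\end{equation}
where $\delta_t\colon\Ho_*(C/C_t)\to\Ho_{*-1}(C_t)$ is the connecting map. In particular, $\beta=1$ for all smooth hypersurfaces in the situation of Theorem \ref{Thm:Main}(i). We now assume this only for the patchworked ones, where it can be checked on triangulations.

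\begin{thm}\label{Thm:Sign}
Assume \eqref{F} and that $\beta=1$ for all patchworked hypersurfaces. The following are equivalent:
\begin{itemize}
\item[(i)] $\det H$ does not take both positive and negative values on $P^\circ$.
\item[(ii)] There are at most two chambers, and they are outer.
\item[(iii)] Every smooth $Z(f_h)$ is patchworked.
\end{itemize}
\end{thm}

\begin{proof}
At a point of $X$, the derivative of $\nabla g_h(x)$ with respect to $h_i$ is $u_i(\alpha_i-p_+)$, in the notation of the proof of Lemma \ref{Lem:Crit}. These vectors span $\R^n$. By Sard's theorem, $g_h$ is therefore a Morse function for almost all $h$. For such $h$ and $t\ll0$, we have $C_t=0$ and $h-t\one_+\in O_+$. So \eqref{Eq:Morse} gives $\dim\Ho_*(C)=1$. The Euler characteristic
\[ \chi(C)=\sum_{\nabla g_h(x)=0}\sign\det\Hess g_h(x) \]
is thus $\pm1$. It is the degree of $\nabla g_h$ on a large sphere, so it does not depend on $h$ by Lemma \ref{Lem:Proper}.

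If (i) holds, all terms of this sum are equal, so there is only one. Proposition \ref{Prop:OneValue} gives (ii), and (ii) implies (iii).

If (i) fails, choose $u\in P^\circ$ with $\sign\det H(u)=-\chi(C)$. Take $h$ so close to $\Log\lvert u\rvert$ that the corresponding critical point persists, and such that $g_h$ is a Morse function. Then $C$ has at least three generators, so $\partial\neq0$. Let $p$ be a critical point of least value with $\partial p\neq0$, and let $t$ lie slightly below this value. Then $\partial p\in C_t$, and $\partial$ vanishes on $C_t$. So $\delta_t\neq0$, and $\beta(h-t\one_+)\geq3$ by \eqref{Eq:Morse}. Hence (iii) fails.
\end{proof}

\subsection{Active faces and bounded components}

Without \eqref{F}, the shape of $\Gamma$ is very flexible. Let $d\geq2$, and let $K\subseteq\R^d$ be a product of compact intervals with distinct rational endpoints. For $\psi\in C^2(K)$, put
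\[ \Lambda(\psi)=\big\{\big(\nabla\psi(\mu),\ \psi(\mu)-\mu\cdot\nabla\psi(\mu)\big)\mid\mu\in\inte K\big\}\subseteq\R^{d+1}. \]
Adding an affine function to $\psi$ translates $\Lambda(\psi)$.

\begin{lemma}\label{Lem:Univ}
For a dense set of $\psi\in C^2(K)$, there is a signed support of codimension $d+1$ with integer exponent vectors such that $\Gamma$ is a translate of $\Lambda(\psi)$. If $\Hess\psi$ is nowhere singular, then no $f_h$ has a degenerate singular zero.
\end{lemma}

\begin{proof}
Let $a\in\mathbb Q^d$, $m\geq2$ and $l_t(\mu)=1+t\,a\cdot\mu$. Taking $m$-th differences in $t$, we have $\sum_{j=0}^m(-1)^j\binom mj l_{jt}=0$ and
\[ t^{-m}\sum_{j=0}^m(-1)^j\binom mj\,l_{jt}\log l_{jt}\longrightarrow(m-2)!\,(a\cdot\mu)^m\quad\text{in }C^2(K)\text{ as }t\to0. \]
Polynomials are dense in $C^2(K)$, and they are spanned by the affine functions and the powers $(a\cdot\mu)^m$. Moreover, $c\,l\log l$ differs from $cl\log\lvert cl\rvert$ by an affine function, for any constant $c\neq0$. So a dense set of $\psi$ have, up to an affine function, the form
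\[ \sum_i b_i\log\lvert b_i\rvert,\qquad\sum_ib_i=0, \]
where the $b_i$ are rational affine functions without zeros on $K$.

For each facet of $K$, with rational equation $l=0$, append $l$ and $-l$ to the list of the $b_i$. This changes neither sum. Define $B$ by $B\binom{\mu}{1}=(b_i(\mu))_i$, and let $\eps$ be the sign vector of $(b_i)$ on $\inte K$. The appended rows ensure that $\rk B=d+1$ and that $\{\lambda\mid\sign(B\lambda)=\eps\}$ is the cone over $\inte K\times\{1\}$. Since $d\geq 2$, they also ensure that every non-zero vector in $\im B$ has at least four non-zero coordinates.

As $\sum b_i=0$, there is an integer matrix $\hA$ of full row rank with first row $(1,\dots,1)$ and kernel $\im B$. Its columns are distinct, because no vector in its kernel has exactly two non-zero coordinates. This defines $\cA$. We have $\nabla\sum b_i\log\lvert b_i\rvert=\sum\log\lvert b_i\rvert\,\nabla b_i$, so \eqref{Eq:Horn} reads $\Gamma=\Lambda(\sum b_i\log\lvert b_i\rvert)$. The last claim is Lemma \ref{Lem:Hess} with $T=B(\R^d\times\{0\})$.
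\end{proof}

\begin{thm}\label{Thm:Counter}
For all $k\geq3$ and $M\geq1$ there is, for some $n$, a signed support in $\mathbb Z^n$ of codimension $k$ such that no $f_h$ has a degenerate singular zero, and $\R^k\setminus\Gamma$ has at least $M$ bounded components.
\end{thm}

\begin{proof}
Put $d=k-1$, and choose $m$ with $\binom{m-1}{k}\geq M$. The function
\[ \psi_0(\mu)=e^{\mu_1}\cos\mu_2-\mu_1-1+\tfrac12(\mu_3^2+\dots+\mu_d^2) \]
has Hessian determinant $-e^{2\mu_1}$. It has the critical points $(0,2\pi j,0,\dots,0)$, $j=1,\dots,m$, all with value $0$. Let $\inte K$ contain them, and let $\mathcal U\subseteq C^2(K)$ be the open set of functions with nowhere singular Hessian. Composing $\psi_0$ with a diffeomorphism close to the identity, we get a smooth $\psi_1\in\mathcal U$ with critical points $p_1,\dots,p_m$ in general position, all with value $0$.

The gradient of $\psi_1$ is invertible near $p_j$. So $\Lambda(\psi_1)$ contains the graph of a function $\sigma_j(y)=-p_j\cdot y+O(\lVert y\rVert^2)$, defined near $0\in\R^d$. Choose $\eta_1,\dots,\eta_m\in\R$ such that the hyperplanes $z=\eta_j-p_j\cdot y$ in $\R^k$ are in general position. Their arrangement has $\binom{m-1}{k}$ bounded regions. Let $\omega$ be a smooth function that equals $\eta_j$ near $p_j$. For small $\delta>0$, the function $\psi_2=\psi_1+\delta\omega$ lies in $\mathcal U$, and $\Lambda(\psi_2)$ contains the graphs of $\sigma_j+\delta\eta_j$ over a fixed neighborhood of $0$. After dilation by $1/\delta$, these graphs converge to the hyperplanes, uniformly on compact sets, as $\delta\to0$.

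Fix a closed ball $\mathbb B\subseteq\R^k$ whose interior contains the closures of the bounded regions. Take $\delta$ small, and then take $\psi\in\mathcal U$ from Lemma \ref{Lem:Univ} close to $\psi_2$. By the inverse function theorem, $\delta^{-1}\Lambda(\psi)$ contains the graphs of continuous functions $\tilde\sigma_j$ on the projection of $\mathbb B$ that are as close as we like to $\eta_j-p_j\cdot y$. For a bounded region with sign vector $\kappa\in\{\pm1\}^m$, the set
\[ \{(y,z)\in\mathbb B\mid\kappa_j(z-\tilde\sigma_j(y))>0\text{ for all }j\} \]
is then non-empty, and its closure avoids $\partial\mathbb B$. These sets are open, bounded and pairwise disjoint, and their boundaries lie in $\delta^{-1}\Lambda(\psi)$. Since $\Lambda(\psi)$ has measure zero, each of them contains a component of the complement of $\delta^{-1}\Lambda(\psi)$. The signed support of Lemma \ref{Lem:Univ} has the required properties.
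\end{proof}

\section{Semidefinite signed supports}\label{Sec:Semi}

We call $(\cA,\eps)$ \emph{semidefinite} if every signed circuit has exactly one negative coordinate. The goal of this section is to decide when such a support has inner chambers, without assuming \eqref{F}.

If $u$ is a signed circuit with negative index $j$, then $\alpha_j=\sum_{I_+}u_i\alpha_i$ is a convex combination. Every face containing $\alpha_j$ therefore contains the whole circuit. As in the theory of circuit polynomials \cite{IW,FFT}, we use the AM--GM inequality
\begin{equation}\label{Eq:AMGM}
e^{h_j+\alpha_j\cdot x}\leq e^{-h\cdot u}\sum_{i\in I_+}u_i\,e^{h_i+\alpha_i\cdot x}.
\end{equation}

\begin{lemma}\label{Lem:Semi}
The following are equivalent:
\begin{itemize}
\item[(i)] $(\cA,\eps)$ is semidefinite.
\item[(ii)] $\sum u_ie^{\alpha_i\cdot x}\geq0$ for all $u\in P$ and $x\in\R^n$.
\item[(iii)] $H(u)$ is positive semidefinite for all $u\in P$.
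\end{itemize}
\end{lemma}

\begin{proof}
Under (i), inequality \eqref{Eq:AMGM} with $h=0$ gives (ii) at the vertices of $P$, hence on $P$. Under (ii), the sum has a minimum at $x=0$, which gives (iii). Suppose a signed circuit $u$ has two negative indices $j,j'$. Its points other than $\alpha_{j'}$ are affinely independent. So some affine function $\ell(\alpha)=a+v\cdot\alpha$ equals $1$ at $\alpha_j$ and vanishes at its positive points. Then $v^\top H(u)v=\sum u_i\ell(\alpha_i)^2<0$.
\end{proof}

\begin{ex}\label{Ex:Semi}
Supports with $N_-=1$ are semidefinite. So are, after replacing $\eps$ by $-\eps$, the supports separated by a simplex in the sense of \cite[Theorem 4.13]{DRT}. Indeed, when the simplex is the standard one, the monomial $y^{\alpha_i}$ is convex on $\R^n_{>0}$ for $i\in I_+$ and concave for $i\in I_-$ \cite{MF}. Now $H(u)$ is the Hessian of $\sum u_iy^{\alpha_i}$ at $(1,\dots,1)$, so (iii) holds. Finally, for the supports of \cite[Theorem C]{FFT}, sums with a singular zero are non-negative by \cite[Theorems A and C]{FFT}. So (ii) holds on $P^\circ$, which is dense in $P$.
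\end{ex}

\begin{thm}\label{Thm:SemiTwo}
If $(\cA,\eps)$ is semidefinite, then $\R^k\setminus\Gamma$ has at most two components, and they are outer.
\end{thm}

\begin{proof}
Let $x$ be a critical point of $g_h$ and $u=u(h,x)$. For all $y\in\R^n$, Lemma \ref{Lem:Semi} gives
\[ \frac{f_h^+(x+y)}{f_h^+(x)}-\frac{f_h^-(x+y)}{f_h^-(x)}=\sum_iu_ie^{\alpha_i\cdot y}\geq0. \]
So $x$ is a global minimum of $g_h$, and Proposition \ref{Prop:OneValue} applies.
\end{proof}

For the rest of the section, let $(\cA,\eps)$ be semidefinite. We call a face $F$ \emph{linked} if the supports of the signed circuits in $F$ cover $I_F$ and form a connected hypergraph. Let $\cL$ be the set of linked faces, ordered by inclusion. For $F\in\cL$, put
\[ m_F(h)=\inf_{x\in\R^n}\log\big(f^+_{h|F}(x)/f^-_{h|F}(x)\big). \]
This is finite by \eqref{Eq:AMGM}, it is Lipschitz in $h$, and $m_F(h+t\one_+)=m_F(h)+t$. Non-negativity of an exponential sum passes to its truncations to faces, so $m_F\leq m_G$ for $G\subseteq F$.

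\begin{lemma}\label{Lem:Walls}
If $m_F(h)=0$, then $f_{h|G}$ is non-negative and has a zero for some face $G\subseteq F$. Moreover, $\tD=\bigcup_{F\in\cL}\{m_F=0\}$.
\end{lemma}

\begin{proof}
Let $m_F(h)=0$, let $(x^j)$ be a minimizing sequence, and put $\ell_j(\alpha)=\alpha\cdot x^j-\log f^+_{h|F}(x^j)$. The numbers $e^{h_i+\ell_j(\alpha_i)}$, $i\in I_F$, are bounded. Those with $i\in I_+$ add up to $1$, and the signed sum of all of them tends to $0$. Lemma \ref{Lem:Limit}, applied to a subsequence, gives a zero of $f_{h|G}$ for some $G\subseteq F$. Since $f_{h|F}\geq0$, also $f_{h|G}\geq0$. So this zero is singular, and $h\in\tD$.

Conversely, let $x$ be a singular zero of some $f_{h|G}$. The vector $u=(\eps_ie^{h_i+\alpha_i\cdot x})_{i\in I_G}$ is an affine dependency of $\cA\cap G$. It is a non-negative combination of signed circuits in $G$, and so is every nearby dependency of $\cA\cap G$. Hence these circuits cover $I_G$ and span all such dependencies. Let $S\subseteq I_G$ be a connected component of their hypergraph. The indicator vector of $I_G\setminus S$ is orthogonal to all of them, so it is the restriction of an affine function. Thus $S=I_F$ for a face $F$, which is linked. The restriction of $u$ to $S$ is a non-negative combination of signed circuits. By Lemma \ref{Lem:Semi}, $f_{h|F}$ is non-negative, and it vanishes at $x$. So $m_F(h)=0$.
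\end{proof}

Consequently $U(h)=\{F\in\cL\mid m_F(h)<0\}$ is an upward closed subset of $\cL$ that is constant on chambers.

\begin{lemma}\label{Lem:Minimal}
In an outer chamber, every minimal element of $U(h)$ has a negative exponent vector in its relative interior.
\end{lemma}

\begin{proof}
Let $h$ be generic, and let $F\in U(th)$ for all $t\gg0$. If every $j\in I_F\cap I_-$ belonged to a signed circuit $u$ with $h\cdot u>0$, then \eqref{Eq:AMGM} would give $m_F(th)\to\infty$. So there is $j\in I_F\cap I_-$ with $h\cdot u<0$ for all signed circuits through $j$. This means that $(\alpha_j,h_j)$ lies strictly above the convex hull of the points $(\alpha_i,h_i)$, $i\in I_+$. Hence, for some $x$,
\begin{equation}\label{Eq:Dom}
h_j+\alpha_j\cdot x>h_i+\alpha_i\cdot x\qquad\text{for all }i\in I_+.
\end{equation}

Let $G\subseteq F$ be the face with $\alpha_j\in\relint G$. As $F$ is linked, each negative point of $G$ lies in a signed circuit, which is contained in $G$. In particular the vertices of $G$ are positive. So $\alpha_j$ is a convex combination of all positive points of $G$ with non-zero weights. Decomposing it into signed circuits shows that each of these points shares a signed circuit with $\alpha_j$. Thus $G$ is linked. By \eqref{Eq:Dom}, $f_{th|G}(tx)<0$ for $t\gg0$, so $G\in U(th)$. If $F$ is minimal, then $F=G$.
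\end{proof}

\begin{thm}\label{Thm:SemiAll}
For a semidefinite signed support of any codimension, the following are equivalent:
\begin{itemize}
\item[(i)] Every chamber is outer.
\item[(ii)] Every linked face has a negative exponent vector in its relative interior.
\end{itemize}
In this case $h\mapsto U(h)$ induces a bijection between the chambers and the upward closed subsets of $\cL$, and $Z(f_h)$ is patchworked for all $h\notin\tD$.
\end{thm}

\begin{proof}
Assume (ii), and let $U\subseteq\cL$ be upward closed. We show that $\Omega=\{h\notin\tD\mid U(h)=U\}$ is an outer chamber. Let $S$ be the set of $j\in I_-$ such that $\alpha_j$ lies in the relative interior of a face in $U$. Then $S$ meets $I_F$ for $F\in U$, and avoids $I_F$ for $F\in\cL\setminus U$. Let $W\subseteq\R^N$ be the convex set defined by
\[ h_j>h_i+\log N\quad(j\in S,\ i\in I_+),\qquad h_j<h_i-\log N\quad(j\in I_-\setminus S,\ i\in I_+). \]
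The first group of inequalities gives $f_{h|F}(0)<0$ for $F\in U$. By \eqref{Eq:AMGM}, the second gives $f^-_{h|F}\leq\frac{N-1}{N}f^+_{h|F}$ for $F\in\cL\setminus U$. So $W\subseteq\Omega$.

Given $h\in\Omega$, first increase the coordinates in $S$ until the first group holds. This increases no $m_F$, and leaves $m_F$ unchanged for $F\notin U$. Then decrease the coordinates in $I_-\setminus S$ until the second group holds. This decreases no $m_F$, and preserves the first group. The path stays in $\Omega$ and ends in $W$, so $\Omega$ is connected. Finally, $W$ contains $th$ for suitable generic $h$ and all $t\gg0$. This proves (i) and the last statement.

For the converse, by Lemma \ref{Lem:Minimal} it suffices to show that each $F\in\cL$ is a minimal element of $U(h)$ in some chamber. Let $u^1,\dots,u^m$ be the signed circuits in $F$, and put $f_l=\sum_iu^l_ie^{\alpha_i\cdot x}\geq0$. Choose $h$ with $f_{h|F}=f_1+\dots+f_m$. Then $m_F(h)=0$. Let $G$ be a proper face of $F$. As $F$ is linked, the support of some $u^l$ meets $I_G$ without being contained in it. Its negative point is then outside $G$, so the truncation of $f_l$ to $G$ is positive. The other truncations are non-negative, hence $f_{h|G}>0$. By Lemma \ref{Lem:Walls}, $m_G(h)>0$ for all linked $G\subsetneq F$. For small $t>0$, we conclude that $h-t\one_+\notin\tD$ and that $F$ is minimal in $U(h-t\one_+)$.
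\end{proof}

By Example \ref{Ex:Semi}, the next statement contains \cite[Corollary 4.14]{DRT}.

\begin{cor}
Let $k$ be arbitrary. If $(\cA,\eps)$ is semidefinite and satisfies \eqref{F}, or if $N_-=1$, then every smooth $Z(f_h)$ is patchworked.
\end{cor}

\begin{proof}
The first case follows from Theorem \ref{Thm:SemiTwo}. If $N_-=1$, the only face that can be linked is the face $G$ with the negative point in its relative interior. So Theorem \ref{Thm:SemiAll} covers all $h\notin\tD$. If $h\in\tD$, then $f_h\geq f_{h|G}\geq0$. A smooth $Z(f_h)$ is then empty, as it is in the outer chamber with $U=\emptyset$.
\end{proof}

\begin{ex}
For supports separated by a simplex, some condition on the faces is needed, even for isotopy types. In the coordinates $y_i=e^{x_i}$, consider
\[ f=1+y_1+y_2+y_3-\tfrac32\big(y_1^{1/2}+y_2^{1/2}+y_3^{1/2}\big)-(y_1y_2y_3)^{1/4}. \]
The signed support of $-f$ satisfies the hypotheses of \cite[Theorem 4.13]{DRT}. Every $f_h$ with the signed support of $f$ is convex in $y$. For $h\notin\tD$, the set $\{f_h\leq0\}\subseteq\R^3_{\geq0}$ is empty or a compact convex body. In the latter case, $Z(f_h)$ is the boundary of this body minus the part $Y$ lying in the coordinate planes.

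For $f$ itself, the body meets the three planes and misses the axes. So $Z(f)$ is a sphere with three holes. In an outer chamber, Lemma \ref{Lem:Minimal} shows that the body meets a coordinate plane only if it meets an axis in that plane. Then $Y$ is empty or connected, and $\Ho_1(Z(f_h))=0$. Thus $Z(f)$ is not patchworked.
\end{ex}

\section{\texorpdfstring{$n$-variate $(n+3)$-nomials}{n-variate (n+3)-nomials}}\label{Sec:Two}

In this section we classify the signed supports of codimension $2$ without inner chambers. We assume that $P^\circ\neq\emptyset$ and that $\det H$ does not vanish identically on it. The other cases are treated in Remark \ref{Rem:Rest}.

The polytope $P$ is a segment with endpoints $u^0,u^1$. For $\mu\in[0,1]$, put
\[ u(\mu)=(1-\mu)u^0+\mu u^1,\qquad\varphi(\mu)=\Phi(u(\mu)),\qquad L_h(\mu)=h\cdot u(\mu). \]
With $B=(u^0,u^1)$, the point $B^\top h=(L_h(0),L_h(1))$ records the line $L_h$. Let $r$ be the number of active proper faces, and $s$ the number of sign changes of the polynomial $\det H(u(\mu))$ on $(0,1)$. By Lemma \ref{Lem:Hess}, $\varphi''$ has the same zeros and sign changes as this polynomial. For an end $\nu\in\{0,1\}$, let $J_\nu=\{i\mid u_i^\nu=0\}$, a non-empty set. We call $\nu$ \emph{facial} if $J_\nu$ meets both $I_+$ and $I_-$.

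\begin{lemma}\label{Lem:Ends}
\begin{itemize}
\item[(i)] $h\in D$ if and only if $L_h$ is tangent to $\varphi$ at a point of $(0,1)$.
\item[(ii)] The active proper faces $F$ correspond to the facial ends $\nu$, with $D_F=\{h\mid L_h(\nu)=\varphi(\nu)\}$.
\item[(iii)] If $J_\nu\subseteq I_+$, then $\varphi''>0$ near $\nu$, and the inward derivative of $\varphi$ tends to $-\infty$ at $\nu$. If $J_\nu\subseteq I_-$, the same holds for $-\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{Lem:Crit}. For (ii), note that $h\in D_F$ if and only if there is $u\in P$ with support $I_F$ such that $h_i-\log\lvert u_i\rvert$, $i\in I_F$, is an affine function of $\alpha_i$. If $F$ is proper, then $u=u^\nu$ for some $\nu$. This vector spans the affine dependencies of $\cA\cap F$, so the condition becomes $h\cdot u^\nu=\Phi(u^\nu)$. The support of $u^0$ is of the form $I_F$ if and only if $u^1$ is orthogonal to some vector that is positive on $J_0$ and zero elsewhere. As $\sign u^1_i=\eps_i$ on $J_0$, this says that $0$ is facial.

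For (iii), near $0$ the function $\varphi$ is the sum of $(\sum_{J_0}u^1_i)\,\mu\log\mu$ and an analytic function. The end $1$ is symmetric.
\end{proof}

In the coordinate $\mu$, the set $R_\pm(h)$ is $\{\pm(\varphi-L_h)\geq0\}$ without the ends $\nu$ for which $J_\nu$ meets $I_\pm$. By Proposition \ref{Prop:Dual},
\begin{equation}\label{Eq:Count}
\beta(h)=\#\{\text{components of $R_+(h)$ and of $R_-(h)$ that are not half-open intervals}\}.
\end{equation}

\begin{lemma}\label{Lem:Beta}
Patchworked hypersurfaces have $\beta\leq2$, and $\beta\leq1$ if $r\geq1$. If $s\geq1$, then $\beta(h)\geq2$ for some $h\notin\tD$. If $r=0$ and $s\geq2$, then $\beta(h)\geq3$ for some $h\notin\tD$.
\end{lemma}

\begin{proof}
If $h$ is generic, then $L_h(0)$ and $L_h(1)$ are non-zero. So for $t\gg0$, the function $\varphi-tL_h$ has at most one zero on $[0,1]$, which is interior and simple. In particular $th\notin\tD$, and each of $R_\pm(th)$ is empty or an interval. If there is no zero, one of them is empty. If there is a zero and a facial end, the interval between them is half-open. The first claim follows from \eqref{Eq:Count}.

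Suppose $\varphi-L$ has at least $m$ sign changes on $(0,1)$ for some line $L$. This is an open condition and $\tD$ has measure zero, so we may assume $L=L_h$ with $h\notin\tD$. The intervals between consecutive zeros are compact components of $R_\pm(h)$. Thus $\beta(h)\geq m-1$. If $s\geq1$, we get $m=3$ by slightly tilting the tangent at an inflection point.

Let $r=0$ and $s\geq2$. The inflection points cut $(0,1)$ into $s+1$ intervals on which $\varphi'$ is strictly monotone. By Lemma \ref{Lem:Ends}(iii), the first and the last have unbounded image under $\varphi'$. Among the others, choose one with the shortest image $[a,b]$. Replacing $\eps$ by $-\eps$, we may assume that $\varphi'$ decreases on it. The images of its two neighbors contain $[a,b]$. For $y\in[a,b]$, let $p(y)<q(y)$ be the solutions of $\varphi'=y$ in these neighbors. The integral $\int_{p(y)}^{q(y)}(\varphi'-y)\,d\mu$ is continuous in $y$, positive for $y=a$ and negative for $y=b$. So it vanishes for some $y\in(a,b)$. Then one line $L$ is tangent to $\varphi$ at $p(y)$ and at $q(y)$, and both points are strict local minima of $\varphi-L$. Raising $L$ slightly gives $m=4$.
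\end{proof}

\begin{thm}\label{Thm:Two}
Let $(\cA,\eps)$ have codimension $2$, and let $\det H$ be non-zero somewhere on $P^\circ$.
\begin{itemize}
\item[(i)] Every chamber is outer if and only if $r+s\leq1$.
\item[(ii)] If $r+s\geq2$ and $s\geq1$, then $Z(f_h)$ is not patchworked for some $h\notin\tD$.
\item[(iii)] If $r=0$ and $s\geq2$, then $\R^2\setminus\Gamma$ has a bounded component whose hypersurfaces are not patchworked.
\end{itemize}
\end{thm}

\begin{proof}
Part (ii) is immediate from Lemma \ref{Lem:Beta}. It gives an inner chamber whenever $r+s\geq2$, except for $(r,s)=(2,0)$. In that case, the number of zeros of $\varphi-L_h$ on $[0,1]$ is constant on chambers by Lemma \ref{Lem:Ends}. It is at most one on outer chambers. As $\varphi$ is strictly convex or concave, a chord through two interior points of its graph lies in a chamber with two zeros. This chamber is inner.

Now let $r+s\leq1$. The case $r=s=0$ follows from Proposition \ref{Prop:OneValue}, since $\varphi'$ is injective.

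For $(r,s)=(0,1)$ we argue as in \cite[Proposition 4.7]{DRT}. The function $\varphi'$ takes each value at most twice. By Rolle's theorem, no line is tangent to $\varphi$ at two points. By Lemma \ref{Lem:Ends}(iii), $\Gamma$ is therefore the image of a proper injective map $(0,1)\to\R^2$. The Jordan curve theorem gives exactly two chambers. We may assume $J_0\subseteq I_+$ and $J_1\subseteq I_-$. For generic $h$ with $L_h(0)>0>L_h(1)$ and $t\gg0$, formula \eqref{Eq:Count} gives $\beta(th)=2$ and $\beta(-th)=0$. So both chambers are outer.

For $(r,s)=(1,0)$, we may assume that $\varphi$ is strictly convex, that $0$ is facial, and that $\varphi'\to\infty$ at $1$. The lines $L_h$ with $h\notin\tD$ form the three sets
\[ \{L(0)>\varphi(0)\},\qquad\{L<\varphi\text{ on }[0,1]\},\qquad\{L(0)<\varphi(0),\ L>\varphi\text{ somewhere}\}. \]
The first two are convex. The third is connected, since increasing $L(1)$ moves any of its points into the convex subset $\{L(0)<\varphi(0),\ L(1)>\varphi(1)\}$. Each of the three contains a translate of an open quadrant, so all chambers are outer. This proves (i).

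For (iii), by Lemma \ref{Lem:Beta} it suffices to show that the lines $L_h$ with $h\notin D$ and $\beta(h)\geq3$ form a bounded set. The zeros of $\varphi-L_h$ in $(0,1)$ are simple. Together with Lemma \ref{Lem:Ends}(iii), this shows that on each compact component of $R_\pm(h)$, the function $\lvert\varphi-L_h\rvert$ has a positive maximum, attained in the interior. An open component would be all of $(0,1)$ and would force $\beta(h)=1$. So there are three compact components. Hence $L_h$ meets the graph of $\varphi$, and its slope is attained by $\varphi'$ at three points. One of these lies in the compact interval between the first and the last inflection point. This bounds the slope, and therefore $L_h$.
\end{proof}

\begin{remark}\label{Rem:Rest}
For $(r,s)=(2,0)$, we do not claim that a new isotopy type of $Z(f_h)$ occurs. One of its sides is new, however. If $\varphi$ is convex, Proposition \ref{Prop:Dual} shows that $\widetilde\Ho_{N_--2}(\{f_h<0\})$ is non-zero in the inner chamber above and zero in all outer chambers.

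The supports excluded at the beginning of the section are handled as follows. If $P^\circ\neq\emptyset$ and $\det H\equiv0$, then $\varphi$ is affine and both ends are facial. The chambers are four translated quadrants, so they are outer. If $P^\circ=\emptyset$ and $P$ is a segment, then $\cA$ is an iterated pyramid over an active face whose points form a support of codimension $2$. This face contains all active faces, so we may replace $\cA$ by it. If $P$ is empty or a point, then $\tD$ is empty or a hyperplane, and all chambers are outer.
\end{remark}

Under \eqref{F} we have $r=0$, and $\varphi$ is not affine by Lemma \ref{Lem:Ends}(iii). Theorem \ref{Thm:Two} thus gives the following.

\begin{cor}\label{Cor:TwoF}
For a signed support of codimension $2$ that satisfies \eqref{F}, the following are equivalent:
\begin{itemize}
\item[(i)] Every smooth $Z(f_h)$ is patchworked.
\item[(ii)] $\R^2\setminus\Gamma$ has no bounded component.
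\item[(iii)] $\det H$ changes sign at most once on $P^\circ$.
\end{itemize}
\end{cor}

\begin{cor}[{\cite[Conjecture 5.1]{DRT}}]\label{Cor:Conj}
Let $(\cA,\eps)$ be the signed support of a bivariate $5$-nomial. If the parametrization \eqref{Eq:Horn} of $\Gamma$, with $\lambda$ taken up to scaling, has exactly two critical points, then $\R^2\setminus\Gamma$ has a bounded component. The curves in this component are not patchworked.
\end{cor}

\begin{proof}
The parametrization is $\mu\mapsto(\varphi-\mu\varphi',\ \varphi+(1-\mu)\varphi')$, with derivative $\varphi''(\mu)\,(-\mu,1-\mu)$. So $\det H(u(\mu))$, a polynomial of degree at most $2$, has exactly two zeros in $(0,1)$. Hence $s=2$, and $H(u^0)$ and $H(u^1)$ are invertible. A signed circuit $u$ contained in an edge has singular $H(u)$, so $r=0$. Now apply Theorem \ref{Thm:Two}(iii).
\end{proof}

\end{document}
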